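\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\V}{\mathbb{V}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ap}{\mathrm{a}}
\newcommand{\norm}[2][]{\|#2\|_{#1}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\sym}{sym}

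\title[From FSI to Biot's equations at finite strain]{From fluid-structure interaction to Biot's equations at finite strain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a periodic porous solid which undergoes finite deformations and whose pores are filled with an incompressible viscous fluid. Starting from the fully coupled quasi-static moving-boundary problem on the pore scale, we derive Biot's nonlinear equations of poroelasticity. The solid is a simple material with a non-convex energy, and no regularization is used on either scale. As long as the macroscopic solution is smooth and stable against buckling, the pore-scale problem with prepared data has a unique solution. Its strain, pressure and seepage velocity agree with the two-scale limit uniformly, up to an error of the order of the pore size. If the microstructure is unstable, perturbations smaller than any power of the pore size destroy this approximation.
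\end{abstract}

\maketitle

\section{Introduction}

The mechanics of fluid-saturated porous solids is usually described by the equations of Biot \cite{Biot41}. Soft materials such as tissues, gels and filters call for the \emph{finite-strain} version of this theory \cite{Biot72,Coussy}, in which stress, porosity and permeability are nonlinear functions of the deformation gradient and of the pore pressure. These laws are postulated on the macroscopic scale. On the scale of the pores, the same material is governed by a \emph{fluid-structure interaction} (FSI) problem with a moving interface. The main result of this paper is that the first description follows rigorously from the second, as long as the skeleton does not buckle.

Our starting point is the work of Bene\v{s}ov\'a, Kampschulte and Schwarzacher \cite{BKS21}. Using their variational method \cite{BKS20}, they construct weak solutions for a macroscopic model in which a largely deforming solid is coupled to a Navier-Stokes fluid by a phenomenological drag. They stress the relevance of justifying porous media models by homogenization. They also list restrictions of their own model: the solid takes up no volume, its energy does not see the pore pressure and, most seriously, the energy has to contain second gradients. The model derived here is free of these three restrictions, and its drag is computed from the deformed pores. On the other hand, we treat neither inertia nor a surrounding free fluid. For a regularized moving-interface problem of the latter kind see also \cite{KCM}.

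For \emph{infinitesimal} displacements the passage from the pores to Biot's equations is classical. It was carried out formally in \cite{AS,BK} and rigorously in \cite{Ngu,CFGM}; see \cite{CH,EM} for recent linear results on related composites. There the interface is fixed, which presupposes displacements much smaller than a single pore. For finite deformations there are formal two-scale expansions \cite{BPE,CBHO}. Rigorous results with a moving microstructure concern a prescribed evolution of the pores \cite{WP}, spherical grains of varying radius \cite{GPPW}, or dilute systems of rigid balls \cite{BFRZ,HMS}. Even without a fluid, a single periodicity cell in general fails to predict the response of a nonlinearly elastic composite, because the composite may buckle \cite{Mul,GMT}. In the static problem it does suffice near the rotations \cite{NS}. To our knowledge, no convergence theorem was available for an elastic skeleton at finite strain, and it was not known that the pore-scale solution exists on a time interval independent of the pore size. We prove both, under a stability condition of the type introduced by Geymonat, M\"uller and Triantafyllidis \cite{GMT}, and we show that this condition cannot be dropped.

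The paper is organized as follows. Section \ref{sec:mod} contains the two models and the main results. Section \ref{sec:over} explains the strategy. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and the two complementary theorems in Section \ref{sec:compl}.

\section{Modeling and main results}\label{sec:mod}

Let $S\subset\R^3$ be an open $\Z^3$-periodic set with smooth boundary. We assume that the \emph{skeleton} $S$ and the \emph{pore space} $P=\R^3\setminus\overline S$ are both non-empty and connected. Their images in the cell $Y=\R^3/\Z^3$ are denoted by $Y_S$ and $Y_P$, the interface by $\Gamma$, and the normal pointing into the pores by $n$. The reference configuration is a second copy $Q$ of $\R^3/\Z^3$. For $1/\eps\in\N$ it is divided into $S_\eps=\eps S/\Z^3$ and $P_\eps=\eps P/\Z^3$. We write $\one_S,\one_P$ for the indicator functions of the two phases on either scale.

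The sample is loaded by a smooth mean deformation gradient $M(t)$ with $\det M>0$, and by a smooth body force $f(t,x)$ with $\int_Q f\,dx=0$. All deformations are understood to be of the form $M(t)x$ plus a periodic function. Thus the solid is described by a map $\eta(t):S_\eps\to\Omega(t)=\R^3/M(t)\Z^3$, and the fluid fills the rest of $\Omega(t)$.

The solid is of Kelvin-Voigt type. Its stored energy density $W$ is any smooth function on $GL_+=\{F\in\R^{3\times3}:\det F>0\}$. Its viscous stress is $\V_s(F)\dot F$, where the symmetric tensor $\V_s$ is smooth and satisfies
\[
 \V_s(F)H:H\ge c\,|\sym(HF^{-1})|^2
\]
locally uniformly in $F$. This includes the frame-indifferent dissipation $|\partial_t(F^TF)|^2$ used in \cite{BKS21}. The fluid is Newtonian with velocity $v$ and pressure $\tilde p$. With the stresses
\[
 \sigma_s=DW(\nabla\eta)+\eps^2\V_s(\nabla\eta)\nabla\partial_t\eta,\qquad
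 \sigma_f=2\nu\eps^2\sym\nabla v-\tilde pI,
\]
the pore-scale problem reads
\begin{equation}\label{strong}
\left\{\begin{aligned}
 &-\diver\sigma_s=f-\textstyle\fint_{S_\eps}f &&\text{in }S_\eps,\\
 &\diver\sigma_f=0,\quad \diver v=0 &&\text{in }\Omega(t)\setminus\eta(t,\overline{S_\eps}),\\
 &v\circ\eta=\partial_t\eta,\quad \sigma_sn=(\sigma_f\circ\eta)\cof(\nabla\eta)\,n &&\text{on }\partial S_\eps.
\end{aligned}\right.
\end{equation}

\begin{remark}[Scaling]
The factor $\eps^2$ is not a constitutive assumption. The map $\eps^{-1}\eta(\eps^2s,\eps y)$ solves \eqref{strong} with $\eps=1$ and load $\eps f$ on a torus of side $1/\eps$. Hence we observe one fixed material, with one fixed pore geometry, in a large sample and on the diffusive time scale.
\end{remark}

We extend $\eta$ to the pores and work with $u=v\circ\eta$ and $p=\tilde p\circ\eta$. Put
\[
 \V_f(F)H=2\nu\sym(HF^{-1})\cof F,\qquad \V=\one_S\V_s+\one_P\V_f,
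\]
and let $\cH$ be the space of all $\phi\in H^1(Q;\R^3)$ with $\int_{S_\eps}\phi=0$.

\begin{definition}\label{def:sol}
A map $\eta$ with $\eta-Mx\in C^1([0,T];H^3(S_\eps))$ is a \emph{solution} of \eqref{strong} if the following holds for every $t$. The map $\eta(t)$ has a $C^1$ extension to $Q$ with positive Jacobian, and there are $u\in\dot Mx+H^1(Q)$ and $p\in L^2(P_\eps)$ such that
\begin{equation}\label{weak}
\begin{gathered}
 \int_Q\Sigma:\nabla\phi=\int_{S_\eps}f\cdot\phi\quad\text{for all }\phi\in\cH,\\
 \cof\nabla\eta:\nabla u=0\ \text{ in }P_\eps,\qquad u=\partial_t\eta\ \text{ in }S_\eps,
\end{gathered}
\end{equation}
where $\Sigma=\one_SDW(\nabla\eta)+\eps^2\V(\nabla\eta)\nabla u-\one_P\,p\cof\nabla\eta$. Solutions which differ by a time-dependent translation are identified.
\end{definition}

By Hadamard's global inverse function theorem such an extension is a diffeomorphism onto $\Omega(t)$, so the solid neither touches nor penetrates itself. Choosing another extension only reparametrizes the fluid domain.

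We turn to the macroscopic model. For $p\in\R$ let $W_p(F)=W(F)+p\det F$. A \emph{branch of cell equilibria} consists of an open set $\mathcal O\subset GL_+\times\R$ and a smooth map $\chi:\mathcal O\times Y\to\R^3$ such that $G(F,p;y)=F+\nabla_y\chi(F,p;y)$ has positive determinant and
\begin{equation}\label{cell}
 \diver_yDW_p(G)=0\ \text{ in }Y_S,\qquad DW_p(G)n=0\ \text{ on }\Gamma .
\end{equation}
This is the equilibrium of the skeleton under the mean deformation gradient $F$ and the pore pressure $p$. The values of $\chi$ in $Y_P$ merely parametrize the deformed pores. The flow through these pores under a pressure gradient $\xi\in\R^3$ is the solution $(w_\xi,\pi_\xi)$, with $\int_{Y_P}\pi_\xi=0$, of the Stokes problem
\begin{equation}\label{cellflow}
\begin{gathered}
 \diver_y\big(\V_f(G)\nabla_yw_\xi-\pi_\xi\cof G\big)=(\cof G)\xi\quad\text{in }Y_P,\\
 \cof G:\nabla_yw_\xi=0\quad\text{in }Y_P,\qquad w_\xi=0\quad\text{on }\overline{Y_S}.
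\end{gathered}
\end{equation}
The effective energy, the fluid content and the permeability are
\begin{gather*}
 \Psi(F,p)=\int_{Y_S}W_p(G)\,dy-p\det F,\qquad m(F,p)=\int_{Y_P}\det G\,dy,\\
 K(F,p)\xi=-\int_{Y_P}(\cof G)^Tw_\xi\,dy .
\end{gather*}
\emph{Biot's equations at finite strain} for a deformation $\bar\eta$ and a pressure $\bar p$ on $[0,T]\times Q$ are
\begin{equation}\label{biot}
\left\{\begin{aligned}
 -\diver\partial_F\Psi(\nabla\bar\eta,\bar p)&=|Y_S|\,f,\\
 \partial_t\,m(\nabla\bar\eta,\bar p)-\diver\big(K(\nabla\bar\eta,\bar p)\nabla\bar p\big)&=0 .
\end{aligned}\right.
\end{equation}

\begin{remark}[The drag]
The mean velocity of the fluid relative to the solid is $V=-FK\nabla\bar p/m$. Hence the pressure force $-mF^{-T}\nabla\bar p$ on the fluid equals $aV$ with $a=m^2(FKF^T)^{-1}$. This matrix takes the place of the drag coefficient $a(\nabla\eta)$ postulated in \cite{BKS21}.
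\end{remark}

Following \cite{GMT}, we measure the stability of a cell equilibrium against perturbations of all wavelengths by the continuous function
\[
 \gamma(F,p)=\inf\Big\{\int_SD^2W_p(G)\nabla\phi:\nabla\phi\,dy\ :\ \phi\in C_c^\infty(\R^3;\R^3),\ \int_S|\nabla\phi|^2dy=1\Big\}.
\]

\begin{definition}
A smooth pair $(\bar\eta,\bar p)$ on $[0,T]\times Q$, with $(\nabla\bar\eta,\bar p)$ taking values in $\mathcal O$, is \emph{stable} if
\begin{itemize}
\item[(S1)] $\gamma(\nabla\bar\eta,\bar p)>0$ on $[0,T]\times Q$, and
\item[(S2)] $\int_Q\partial_F^2\Psi(\nabla\bar\eta,\bar p)\nabla\phi:\nabla\phi\,dx>0$ for all $t$ and all non-constant $\phi\in H^1(Q;\R^3)$.
\end{itemize}
\end{definition}

Condition (S1) excludes buckling of the microstructure, and (S2) excludes buckling of the sample as a whole. Neither is a smallness condition. The strain and the seepage velocity predicted by \eqref{biot} are
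\[
 G_\eps(t,x)=G(\nabla\bar\eta,\bar p;x/\eps),\qquad w_\eps(t,x)=w_{\nabla\bar p}(\nabla\bar\eta,\bar p;x/\eps).
\]

\begin{theorem}[Derivation of Biot's equations]\label{thm:main}
Let $(\bar\eta,\bar p)$ be a stable solution of \eqref{biot} on $[0,T]$. Then there are $\eps_0,C>0$ and smooth deformations $\eta^0_\eps$ with the following property. If $\eps\le\eps_0$ and $\norm[H^3(S_\eps)]{\eta_{\rm in}-\eta_\eps^0}\le\eps^4$, then \eqref{strong} has a unique solution on $[0,T]$ with $\eta(0)=\eta_{\rm in}$. For a suitable extension of $\eta$ to the pores and all $t\in[0,T]$,
\begin{equation}\label{mainest}
\begin{aligned}
 &\norm[L^\infty(Q)]{\nabla\eta-G_\eps}+\norm[L^\infty(P_\eps)]{p-\bar p}\\
 &\qquad+\norm[L^\infty(Q)]{u-\partial_t\eta-w_\eps}+\eps^2\norm[L^\infty(Q)]{\nabla u}\le C\eps .
\end{aligned}
\end{equation}
Suppose that the sample starts from rest, that is, near $t=0$ we have $f=0$, $\bar\eta=\mathrm{id}$ and $\bar p=p_*$ for a constant $p_*$ with $\chi(I,p_*;\cdot)=0$. Then $\eta_\eps^0=\mathrm{id}$.
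\end{theorem}

The proof gives an expansion to every order in $\eps$, and it allows for a larger set of data; see Propositions \ref{prop:app} and \ref{prop:stab}. The next result supplies stable solutions.

\begin{theorem}[Existence of stable solutions]\label{thm:ex}\leavevmode
\begin{itemize}
\item[(a)] Every smooth state which satisfies the first equation of \eqref{biot}, {\rm(S1)} and {\rm(S2)} at $t=0$ is the initial value of a stable solution on some interval $[0,T]$.
\item[(b)] Assume that $DW_{p_*}(I)=0$ and $D^2W_{p_*}(I)H:H\ge c|\sym H|^2$ for some $p_*\in\R$ and $c>0$. Then there is a branch around $(I,p_*)$ with $\chi(I,p_*;\cdot)=0$. For every $T$ there is $\delta>0$ such that \eqref{biot} has a stable solution on $[0,T]$ starting from rest, whenever $(f,M)=(0,I)$ near $t=0$ and $\norm[C^3]{f}+\norm[C^1]{M-I}\le\delta$.
\end{itemize}
\end{theorem}

In case (b), Theorem \ref{thm:main} therefore applies to the undeformed initial state with no further hypothesis. Since $\delta$ does not depend on $\eps$, the skeleton may move across a number of pores of order $1/\eps$, and each pore may change its shape by an amount of order one. Part (b) covers the usual stress-free materials with $p_*=0$. With $p_*=a$ it also covers the energy $\frac18|F^TF-I|_{\mathcal C}^2+(\det F)^{-a}$ of \cite{BKS21}, now without the second gradient.

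Finally, the sign of $\gamma$ is the right criterion.

\begin{theorem}[Breakdown for unstable microstructures]\label{thm:inst}
Let $(\bar\eta,\bar p)$ be a smooth solution of \eqref{biot} with $\gamma(\nabla\bar\eta,\bar p)<0$ at some point $(t_0,x_0)$, $t_0<T$. Let $\eta=\eta_\eps$ be solutions of \eqref{strong} satisfying \eqref{mainest}. Then for every $k\in\N$ there are $C_k$ and, for all small $\eps$, a smooth $\zeta_0$ with $\norm[C^3]{\zeta_0}\le\eps^k$ for which the following holds. There is no solution $\eta'$ on $[t_0,t_0+C_k\eps^2|\log\eps|]$ with $\eta'(t_0)=\eta(t_0)+\zeta_0$ and
\[
 \sup_t\norm[L^\infty(S_\eps)]{\nabla\eta'-\nabla\eta}\le|\log\eps|^{-2}.
\]
\end{theorem}

\subsection*{Limitations and generalizations}
\begin{enumerate}
\item \textbf{Inertia.} The model \eqref{strong} is quasi-static. For a fixed material the inertial terms carry a factor $\eps^2$ in our scaling, so formally they do not change \eqref{biot}. We do not prove this.
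\item \textbf{Outer boundary.} The sample is periodic. An interface with a free fluid, as in \cite{BKS21}, would require boundary layers and a stability condition for the surface.
\item \textbf{Data and time span.} The initial data have to be prepared unless the sample starts from rest. We say nothing about the time after the macroscopic solution loses smoothness, about the case $\gamma=0$, or about the effective behavior after buckling.
\end{enumerate}

\section{Energetic strategy - Overview of the proof of Theorem \ref{thm:main}}\label{sec:over}

Without second gradients, the energy inequality controls neither the geometry of the pores nor oscillations of the strain. We therefore do not argue by compactness. We first construct an approximate solution $\eta^\ap$ whose residual is smaller than any given power of $\eps$, and then show that the true solution stays close to it. This scheme goes back to Strang \cite{Strang}. Combined with a condition like (S1), it was used to justify the Cauchy-Born rule for crystal lattices \cite{EMing,OT}.

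The difficulty is the stability estimate. The error $\zeta=\eta-\eta^\ap$ solves an ordinary differential equation in $H^3(S_\eps)$ of the form
\[
 \eps^2\partial_t\zeta=-\cA_t\zeta+\mathcal R .
\]
Here $\cA_t$ is bounded, so there is no smoothing. The remainder $\mathcal R$ contains linear terms much larger than $\eps^2\zeta$, because the fluid streams through the perturbed pores with velocity gradients of size $1/\eps$. So Gronwall's lemma cannot be applied directly.

A useful toy model is $(1-\eps^2\Delta)\partial_t\zeta=\Delta\zeta$, in which the frequency $k$ decays at the rate $|k|^2/(1+\eps^2|k|^2)$. Long waves diffuse, and all waves shorter than a pore relax at a rate of order $\eps^{-2}$. We treat the two regimes by two estimates. Let $|\zeta|_0$ be the $L^2$ norm of $\nabla\zeta$, and let $|\zeta|_2$ include two further derivatives on the scale of the pores. Up to residuals, we prove that
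\begin{align}
 |\zeta(t)|_0^2&\le C|\zeta(0)|_0^2+C\int_0^t|\zeta|_2^2,\label{o1}\\
 |\zeta(t+s_0\eps^2)|_2&\le\tfrac12|\zeta(t)|_2+C\sup|\zeta|_0\label{o2}
\end{align}
for a fixed $s_0$.

Estimate \eqref{o1} is a relative energy inequality in the sense of Dafermos \cite{Daf}, for an energy which includes the work of the pore pressure. To cancel the terms of size $1/\eps$, we carry the approximate seepage flow into the true pores by a Piola transform, a familiar device in FSI. This costs derivatives. They are recovered by \eqref{o2}, an inequality of Lasota-Yorke type \cite{LY}, which we deduce from elliptic estimates for the resolvent of $\cA_t$. In this way viscous relaxation does the job that second gradients do in \cite{BKS20,BKS21}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Throughout, $\eps$ is small, and constants do not depend on $\eps$ or $t$.

\subsection{Preliminaries}

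We write $\norm{\cdot}$ for the $L^2$ norm and set
\[
 \norm[j,\eps]{g}^2=\sum_{i\le j}\eps^{2i}\norm{\nabla^ig}^2,
\]
where derivatives are taken separately in $S_\eps$ and $P_\eps$. For $\zeta$ defined on $S_\eps$ let $|\zeta|_j=\norm[j,\eps]{\nabla\zeta}$. Let $X$ be the space of all $\zeta\in H^3(S_\eps;\R^3)$ with mean zero, normed by $|\cdot|_2$. Rescaling the usual inequalities gives, for every $\vartheta>0$,
\begin{equation}\label{sob}
\begin{gathered}
 \norm[L^\infty]{g}\le C\eps^{-3/2}\norm[2,\eps]{g},\qquad
 \norm[2,\eps]{gh}\le C\eps^{-3/2}\norm[2,\eps]{g}\norm[2,\eps]{h},\\
 \norm[1,\eps]{g}\le\vartheta\norm[2,\eps]{g}+C_\vartheta\norm{g},
\end{gathered}
\end{equation}
as well as
\begin{equation}\label{poinc}
 \norm[L^r(Q)]{\phi}\le C\eps\norm[L^r(Q)]{\nabla\phi}\qquad\text{if $\phi=0$ on $S_\eps$},\quad r\in\{2,\infty\}.
\end{equation}
We often use the Piola identity $\diver\cof\nabla\eta=0$. It implies $\cof\nabla\eta:\nabla w=\diver((\cof\nabla\eta)^Tw)$.

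We also need the classical local elliptic estimates up to a smooth boundary \cite{ADN} in three cases: the Dirichlet problem for the Stokes system, the Dirichlet problem for a strongly elliptic system, and the traction problem for a system satisfying G\aa rding's inequality on all of $H^1$. They bound the $H^3$ norm of the solution, and the $H^2$ norm of the pressure, by the natural norms of the data plus the $H^1\times L^2$ norm on a larger ball. We always apply them after dilation by $1/\eps$ and subtraction of a local mean, and then sum the squares over all cells. The resulting constants are independent of $\eps$.

The following lemma is a variant of the extension theorems in \cite{ACDP,OSY}.

\begin{lemma}[Extension]\label{lem:ext}
There is a linear extension operator $\cE$ from $S_\eps$ to $Q$ which preserves every $H^j$ and satisfies
\[
 \norm[j,\eps]{\nabla\cE\zeta}\le C_j|\zeta|_j,\quad
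 \norm[L^\infty]{\nabla\cE\zeta}\le C\norm[L^\infty]{\nabla\zeta},\quad
 \norm{\sym\nabla\cE\zeta}\le C\norm{\sym\nabla\zeta}.
\]
The same holds for the extension from $S$ to $\R^3$, which preserves periodicity and boundedness of supports.
\end{lemma}

\begin{proof}
Since $S$ is smooth and connected, each bounded subset of $S$ lies in a bounded connected Lipschitz domain $D\subset S$. Choose $D\supset S\cap(-1,1)^3$. Let $\cE'$ be Stein's extension operator for $D$, which is bounded in all Sobolev spaces \cite{Stein}, and let $\Pi$ be the $L^2(D)$-projection onto affine maps. Then $\cE'(1-\Pi)+\Pi$ is an extension operator which reproduces affine maps. Glue its $\Z^3$-translates with a periodic partition of unity subordinate to the translates of $(-1,1)^3$.

The result is local and reproduces affine maps. On each cell we may therefore subtract a constant, or an infinitesimal rigid motion, and use the inequality of Poincar\'e, or of Korn, on a larger domain of the same type as $D$. Summing over cells and rescaling gives the claim.
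\end{proof}

In particular $\norm{\cE\zeta}\le C|\zeta|_0$ if $\zeta$ has mean zero.

\begin{lemma}[Effective coefficients]\label{lem:eff}
Let $\gamma(F,p)>0$ and $\A=D^2W_p(G)$. Then:
\begin{itemize}
\item[(i)] $\int_{Y_S}\A\nabla\phi:\nabla\phi\ge\gamma\int_{Y_S}|\nabla\phi|^2$ for all $\phi\in H^1(Y_S)$.
\item[(ii)] $\partial_F\Psi=\int_{Y_S}DW(G)-p\int_{Y_P}\cof G$ and $\partial_p\Psi=-m$. Moreover
\begin{equation}\label{hess}
 \partial_F^2\Psi H:H=\min_\phi\int_{Y_S}\A(H+\nabla\phi):(H+\nabla\phi)-p\,D^2\!\det(F)[H,H],
\end{equation}
with minimizer $\phi=\partial_F\chi[H]$. This expression is positive if $H$ has rank one.
\item[(iii)] $\partial_pm>0$, and $K$ is positive definite.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H=\xi_1\otimes\xi_2$, let $\phi$ be smooth and periodic, and let $0\ne\theta\in C_c^\infty(\R^3)$. In the definition of $\gamma$ insert
\[
 \theta(y/R^2)\big(R\sin(\xi_2\cdot y/R)\,\xi_1+\cos(\xi_2\cdot y/R)\,\phi(y)\big).
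\]
Its gradient is $\theta\cos(\xi_2\cdot y/R)(H+\nabla\phi)+O(1/R)$. Dividing by $R^6$ and letting $R\to\infty$ gives
\begin{equation}\label{rk1}
 \int_{Y_S}\A(H+\nabla\phi):(H+\nabla\phi)\ge\gamma\int_{Y_S}|H+\nabla\phi|^2 .
\end{equation}
For $H=0$ this is (i).

The formulas in (ii) follow by differentiating $\Psi$ and \eqref{cell}, because $\int_Y\det G=\det F$ and $\int_Y\cof G=\cof F$. For $H$ of rank one the last term of \eqref{hess} vanishes. The right-hand side of \eqref{rk1} is then positive, since otherwise $Hy+\phi$ would be constant on the connected set $S$, which forces $H=0$.

Differentiating \eqref{cell} in $p$ gives $\int_{Y_S}\A\nabla\partial_p\chi:\nabla\phi=-\int_{Y_S}\cof G:\nabla\phi$. The right-hand side is a non-zero functional, as $(\cof G)n\ne0$ on $\Gamma$. Hence
\[
 \partial_pm=-\int_{Y_S}\cof G:\nabla\partial_p\chi=\int_{Y_S}\A\nabla\partial_p\chi:\nabla\partial_p\chi>0 .
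\]
Finally $K\xi\cdot\xi=\int_{Y_P}\V_f(G)\nabla w_\xi:\nabla w_\xi$. If this vanishes, then $w_\xi=0$, and by \eqref{cellflow} the function $\pi_\xi+\xi\cdot y$ is constant on the connected set $P$. Thus $\xi=0$.
\end{proof}

By (ii) and G\aa rding's inequality, the form in (S2) is bounded below by $c\norm{\nabla\phi}^2$ for a stable pair, uniformly in $t$. In particular, stability persists under small uniform perturbations of $(\nabla\bar\eta,\bar p)$.

Put $\mathbb C=\partial_F^2\Psi$, $\beta=\partial_Fm$ and $\mu=\partial_pm$, evaluated at $(\nabla\bar\eta,\bar p)$. The linearization of \eqref{biot} is
\begin{equation}\label{linbiot}
\begin{aligned}
 -\diver(\mathbb C\nabla\phi-\beta q)&=h_1,\\
 \partial_t(\beta:\nabla\phi+\mu q)-\diver\big(K\nabla q+DK[\nabla\phi,q]\nabla\bar p\big)&=h_2,
\end{aligned}
\end{equation}
where $\phi$ and $h_1$ always have mean zero in $x$. Let
\[
 \mathbb E_s=L^2(0,T;H^{s+1}(Q))\cap H^1(0,T;H^{s-1}(Q)).
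\]

\begin{lemma}[The linearized Biot system]\label{lem:lin}
At a stable pair, the map $(\phi,q)\mapsto(h_1,h_2,q(0))$ is an isomorphism from $\mathbb E_{s+1}\times\mathbb E_s$ onto $\mathbb E_{s-1}\times L^2(0,T;H^{s-1})\times H^s$ for every $s\in\N$. Smooth data give smooth solutions. If $q(0)=0$ and $h_1,h_2$ vanish on $[0,t_0]$, then so does the solution.
\end{lemma}

\begin{proof}
The first equation is coercive. It gives $\phi=\Phi(t)q+\phi_1$, where $\phi_1\in\mathbb E_{s+1}$ is determined by $h_1$, and $\nabla\Phi(t)$ is a smooth family of pseudodifferential operators of order zero. The operator $\mathcal Mq=\mu q+\beta:\nabla\Phi q$ is symmetric and satisfies
\[
 \langle\mathcal Mq,q\rangle=\int_Q\mu q^2+\mathbb C\nabla\Phi q:\nabla\Phi q\ge c\norm{q}^2 .
\]
So it is invertible and has a positive principal symbol. The second equation becomes $\partial_tq+\mathcal P(t)q=\tilde h\in L^2(0,T;H^{s-1})$, where $\mathcal P$ is a scalar operator of order two with positive principal symbol. G\aa rding's inequality holds for $\mathcal P$ in every $H^s$, and the Galerkin method gives a unique solution in $\mathbb E_s$, also on every subinterval $[0,t_0]$. Higher time derivatives are read off from the equation.
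\end{proof}

\subsection{Construction of approximate solutions}

From now on $(\bar\eta,\bar p)$ is the stable solution of Theorem \ref{thm:main}. We write $g=O_*(\eps^k)$ if $|\eps^j\nabla^jg|\le C_j\eps^k$ in each phase, for all $j\ge0$.

\begin{proposition}[Expansion to every order]\label{prop:app}
For every $k\in\N$ there are a smooth deformation $\eta^\ap$ on $[0,T]\times Q$ and fields $w^\ap,\pi^\ap$, smooth on $[0,T]\times\overline{P_\eps}$, with the following properties. The field $w^\ap$ is continuous and vanishes on $\overline{S_\eps}$. With $F^\ap=\nabla\eta^\ap$,
\begin{equation}\label{appb}
 F^\ap-G_\eps,\ w^\ap-w_\eps=O_*(\eps),\qquad \partial_tF^\ap,\ \pi^\ap=O_*(1).
\end{equation}
The velocity $u^\ap=\partial_t\eta^\ap+w^\ap$, the pressure $p^\ap=\bar p+\eps\pi^\ap$ and the associated stress $\Sigma^\ap$ satisfy
\begin{equation}\label{appeq}
\begin{gathered}
 \int_Q\Sigma^\ap:\nabla\phi-\int_{S_\eps}f\cdot\phi=\int_Qh^\ap:\nabla\phi+\ell^\ap\cdot\phi\quad\text{for all }\phi\in H^1(Q),\\
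 \cof F^\ap:\nabla u^\ap=g^\ap\quad\text{in }P_\eps,
\end{gathered}
\end{equation}
with $h^\ap,\ell^\ap,g^\ap=O_*(\eps^k)$. If the sample starts from rest, then $\eta^\ap(0)=\mathrm{id}$.
\end{proposition}

\begin{proof}
\emph{Step 1: A two-scale system which is regular at $\eps=0$.}
Consider tuples $U=(\hat\eta,\hat p,\hat\chi,\hat w,\hat\pi)$ of smooth functions. The first two depend on $(t,x)$. The third depends also on $y\in Y$, and the last two also on $y\in\overline{Y_P}$. We require $\hat w=0$ on $\Gamma$ and extend $\hat w$ by zero. Evaluated at $y=x/\eps$, such a tuple represents
\begin{equation}\label{ansatz}
 \eta=\hat\eta+\eps\hat\chi,\qquad u=\partial_t\eta+\hat w,\qquad p=\hat p+\eps\hat\pi .
\end{equation}
Let $\nabla_\eps=\nabla_y+\eps\nabla_x$, with corresponding divergence $\diver_\eps$. The deformation gradient is $\hat G=\nabla\hat\eta+\nabla_\eps\hat\chi$, and $\diver_\eps\cof\hat G=0$. The stress is
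\begin{align*}
 \hat\Sigma&=\one_SDW(\hat G)-\one_P\,\hat p\cof\hat G+\eps\hat\tau,\\
 \hat\tau&=\V(\hat G)(\nabla_\eps\hat w+\eps\partial_t\hat G)-\one_P\,\hat\pi\cof\hat G .
\end{align*}
Define $N(\eps,U)=(N_1,\dots,N_6)$ by
\begin{align*}
 N_1&=\diver_\eps\hat\Sigma+\eps f&&\text{in }Y_S,\\
 N_2&=(\hat\Sigma|_{Y_S}-\hat\Sigma|_{Y_P})\,n&&\text{on }\Gamma,\\
 N_3&=\diver_\eps\hat\tau-(\cof\hat G)\nabla\hat p&&\text{in }Y_P,\\
 N_4&=\diver_\eps\big((\cof\hat G)^T\hat w\big)+\eps\partial_t\det\hat G&&\text{in }Y_P,\\
 N_5&=\diver_x\textstyle\int_Y\hat\Sigma\,dy+|Y_S|f,\\
 N_6&=\partial_t\textstyle\int_{Y_P}\det\hat G\,dy+\diver_x\int_{Y_P}(\cof\hat G)^T\hat w\,dy .
\end{align*}
In the pores, $N_3=\eps^{-1}\diver_\eps\hat\Sigma$, and $N_4$ represents $\eps\cof\nabla\eta:\nabla u$. So the first four components are the residuals of \eqref{strong}, up to powers of $\eps$. The last two are tied to them by the divergence theorem:
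\begin{equation}\label{compat}
 \int_{Y_S}N_1-\int_\Gamma N_2=\eps N_5-\eps\int_{Y_P}N_3,\qquad \int_{Y_P}N_4=\eps N_6 .
\end{equation}
Also $\int_QN_5\,dx=0$. All components are smooth in $\eps$ near $\eps=0$.

For a smooth pair $(\hat\eta,\hat p)$ near $(\bar\eta,\bar p)$ let
\[
 \Lambda(\hat\eta,\hat p)=(\hat\eta,\ \hat p,\ \chi,\ w_{\nabla\hat p},\ \pi_{\nabla\hat p}),
\]
with the cell solutions taken at $(\nabla\hat\eta,\hat p)$. By \eqref{cell}, \eqref{cellflow} and Lemma \ref{lem:eff}(ii), the first four components of $N(0,\Lambda(\hat\eta,\hat p))$ vanish identically, and the last two are the residuals of \eqref{biot}. In particular $U_0=\Lambda(\bar\eta,\bar p)$ satisfies $N(0,U_0)=0$.

\emph{Step 2: The linearization.}
Let $L=D_UN(0,U_0)$. We claim that $LU=R$ has a smooth solution whenever $R$ is smooth and
\begin{equation}\label{compat2}
 \int_{Y_S}R_1=\int_\Gamma R_2,\qquad\int_{Y_P}R_4=0,\qquad\int_QR_5=0 .
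\end{equation}
We first solve the first four equations by a tuple $U'=(0,0,\chi',w',\pi')$.

By the Piola identity, the first two read $\diver_y(\A\nabla_y\chi')=R_1$ and $(\A\nabla_y\chi')n=R_2$. They have a unique solution of mean zero, by Lemma \ref{lem:eff}(i) and \eqref{compat2}. We extend it to $Y$ by Lemma \ref{lem:ext}. The next two equations then form a Stokes problem for $(w',\pi')$ in the deformed pore. Its prescribed divergence is
\[
 R_4-\diver_y\big((D\cof(G)[\nabla_y\chi'])^Tw_{\nabla\bar p}\big),
\]
which has integral zero. So it is uniquely solvable with $\int_{Y_P}\pi'=0$. By elliptic regularity with parameters, $U'$ is smooth in $(t,x,y)$.

Now add $D\Lambda(\bar\eta,\bar p)[\phi,q]$ to $U'$. By the chain rule this leaves the first four equations untouched. It turns the last two into \eqref{linbiot} with smooth right-hand sides, where $h_1$ has mean zero. Lemma \ref{lem:lin} with $q(0)=0$ proves the claim.

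\emph{Step 3: Induction.}
Suppose that $j\ge1$ and that $U^{j}=\sum_{i<j}\eps^iU_i$ satisfies $N(\eps,U^j)=\eps^jR+O(\eps^{j+1})$ in $C^\infty$. For $j=1$ this holds by Step 1. Comparing powers of $\eps$ in \eqref{compat} shows that $R$ satisfies \eqref{compat2}. Choose $U_j$ with $LU_j=-R$. By Taylor's formula,
\[
 N(\eps,U^j+\eps^jU_j)=\eps^j(R+LU_j)+O(\eps^{j+1})=O(\eps^{j+1}).
\]
Insert $U^{k+1}$ into \eqref{ansatz}. This gives \eqref{appb}. Integration by parts in both phases gives \eqref{appeq} with bulk residuals $O_*(\eps^k)$ and an additional term $\int_{\partial S_\eps}N_2\cdot\phi$. Extend $N_2\otimes n=O(\eps^{k+1})$ smoothly into $Y_S$. The divergence theorem then puts this term into the required form as well.

If the sample is at rest on $[0,t_0]$, then $N(\eps,U_0)=0$ there for all $\eps$. By construction, all $U_j$ with $j\ge1$ then vanish on $[0,t_0]$.
\end{proof}

\subsection{The linearized pore-scale problem}

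Fix $k\ge3$ and the corresponding approximate solution. Since $\det F^\ap\ge c$, the maps $\eta^\ap(t)$ are uniformly bi-Lipschitz. Put $A^\ap=\cof F^\ap$ and, from now on, $\A=D^2W_{\bar p}(F^\ap)$. On $H^1(Q)$ consider the symmetric forms
\begin{align*}
 d_t(\omega,\phi)&=\int_Q\V(F^\ap)\nabla\omega:\nabla\phi,\\
 b_t(\zeta,\phi)&=\int_{S_\eps}D^2W(F^\ap)\nabla\zeta:\nabla\phi-\int_{P_\eps}\bar p\,D^2\!\det(F^\ap)[\nabla\zeta,\nabla\phi].
\end{align*}
Korn's inequality for $\phi\circ(\eta^\ap)^{-1}$ on the torus $\Omega(t)$ gives
\begin{equation}\label{korn}
 d_t(\phi,\phi)\ge c\norm{\nabla\phi}^2 .
\end{equation}
Since $D\cof(F^\ap)[\nabla\zeta]$ is divergence free, we also have
\begin{equation}\label{bform}
 b_t(\zeta,\phi)=\int_{S_\eps}\A\nabla\zeta:\nabla\phi+\int_Q\big(D\cof(F^\ap)[\nabla\zeta]\,\nabla\bar p\big)\cdot\phi .
\end{equation}

\begin{lemma}[Uniform coercivity]\label{lem:coer}
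There are $c,C_0>0$ such that all $\zeta\in H^1(S_\eps)$ satisfy
\begin{gather}
 e_t(\zeta,\zeta):=\int_{S_\eps}\A\nabla\zeta:\nabla\zeta+C_0|\zeta|^2\ge c\norm[H^1(S_\eps)]{\zeta}^2,\label{gard}\\
 b_t(\cE\zeta,\cE\zeta)\ge c|\zeta|_0^2 .\label{coer}
\end{gather}
\end{lemma}

\begin{proof}
Choose a smooth partition of unity $\sum\theta_i^2=1$ on $Q$, independent of $\eps$. Take the supports so small that on each of them $\A$ differs by at most $\frac12\min\gamma(\nabla\bar\eta,\bar p)$ from an $\eps$-periodic tensor $D^2W_p(G(F,p;x/\eps))$, where $(F,p)$ is a value of $(\nabla\bar\eta,\bar p)$. The definition of $\gamma$ is invariant under scaling, so it applies to each $\theta_i\zeta$. Summing over $i$ and using Young's inequality gives \eqref{gard}.

Suppose that \eqref{coer} fails. Then there are $\eps\to0$, $t_\eps\to t$ and functions $\zeta_\eps$ of mean zero with $|\zeta_\eps|_0=1$ and $\limsup b_{t_\eps}(\cE\zeta_\eps,\cE\zeta_\eps)\le0$. The extensions are bounded in $H^1(Q)$. By two-scale compactness \cite{All}, along a subsequence $\cE\zeta_\eps\to\zeta$ in $L^2$, and $\nabla\cE\zeta_\eps$ converges weakly two-scale to $Z=\nabla\zeta+\nabla_y\zeta_1$ for some $\zeta_1\in L^2(Q;H^1(Y))$.

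Approximating $\zeta,\zeta_1$ by smooth functions and taking a diagonal sequence, we find $r_\eps\to\zeta$ in $L^2$ whose gradients converge strongly two-scale to $Z$. Let $\rho_\eps=\cE\zeta_\eps-r_\eps$. Then $b_{t_\eps}(r_\eps,\rho_\eps)\to0$. Since $\rho_\eps\to0$ in $L^2$, \eqref{bform} and \eqref{gard} give
\[
 b_{t_\eps}(\rho_\eps,\rho_\eps)\ge c|\rho_\eps|_0^2-o(1).
\]
Finally, $\int_YD^2\!\det(G)[Z,Z]\,dy=D^2\!\det(\nabla\bar\eta)[\nabla\zeta,\nabla\zeta]$, because the determinant is a null Lagrangian. With $\zeta_2=\zeta_1-\partial_F\chi[\nabla\zeta]$, formula \eqref{hess} therefore yields
\[
 \lim b_{t_\eps}(r_\eps,r_\eps)=\int_Q\mathbb C\nabla\zeta:\nabla\zeta+\int_Q\int_{Y_S}D^2W_{\bar p}(G)\nabla_y\zeta_2:\nabla_y\zeta_2 .
\]
By (S2) and Lemma \ref{lem:eff}(i), this is at least $c\norm[L^2(Q\times Y_S)]{Z}^2=c\lim|r_\eps|_0^2$. As $|r_\eps|_0+|\rho_\eps|_0\ge1$, we have a contradiction.
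\end{proof}

The next lemma determines the velocity from the stresses. It is stated for complex-valued functions, with the forms extended bilinearly.

\begin{lemma}[The transmission problem]\label{lem:trans}
Let $\kappa$ be a complex number with $\operatorname{Re}\kappa\ge0$. For $h,\ell,g\in L^2$ there is a unique $(\omega,q)\in\cH\times L^2(P_\eps)$ with
\begin{equation}\label{trans}
\begin{gathered}
 d_t(\omega,\phi)+\kappa\,e_t(\omega,\phi)-\int_{P_\eps}qA^\ap:\nabla\phi=\int_Qh:\nabla\phi+\ell\cdot\phi\quad\text{for all }\phi\in\cH,\\
 A^\ap:\nabla\omega=g\quad\text{in }P_\eps .
\end{gathered}
\end{equation}
With $C$ bounded for bounded $\kappa$,
\begin{align}
 \norm{\nabla\omega}+\norm{q}&\le C(\norm{h}+\norm{g}+\norm{\ell}),\label{tr0}\\
 \norm[2,\eps]{\nabla\omega}+\norm[2,\eps]{q}&\le C(\norm[2,\eps]{h}+\norm[2,\eps]{g}+\norm[1,\eps]{\ell}).\label{tr2}
\end{align}
\end{lemma}

\begin{proof}
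The real part of $(d_t+\kappa e_t)(\omega,\bar\omega)$ is at least $c\norm{\nabla\omega}^2$, by \eqref{korn} and \eqref{gard}. The constraint has a uniformly bounded right inverse. Indeed, extend $g$ by a constant on $S_\eps$ so that its mean vanishes, solve $\diver v=(g/\det F^\ap)\circ(\eta^\ap)^{-1}$ on $\Omega(t)$, and take $v\circ\eta^\ap$ minus a constant. The Lax-Milgram lemma on the kernel of the constraint now gives existence, uniqueness and \eqref{tr0}.

Estimate \eqref{tr2} is local. The restriction $\phi\in\cH$ only changes $\ell$ on $S_\eps$ by a constant bounded by $C\norm{\ell}$. After dilation by $1/\eps$, the interface and the coefficients in each phase are bounded in every $C^j$.

Flatten the interface in a ball centered on it. A tangential difference quotient of $(\omega,q)$, multiplied by a cut-off function, solves a system with the same principal part. Its data are bounded in $H^{-1}\times L^2$ by the local norms in \eqref{tr0} and by the first tangential derivatives of $h$ and $g$. Coercivity and the right inverse of the constraint are available on the ball as well, since it contains a fixed portion of solid. So the first tangential derivatives of $(\nabla\omega,q)$ are bounded in $L^2$. Repeating the argument bounds the second ones.

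Hence the trace of $\omega$ on the interface is locally bounded in $H^{5/2}$, modulo constants. The estimates for the two Dirichlet problems, in the solid and in the fluid, give \eqref{tr2}.
\end{proof}

For $\zeta\in X$ let $(\omega,q)$ solve \eqref{trans} with $\kappa=0$, $g=0$ and right-hand side $-e_t(\zeta,\phi)$. We define the \emph{relaxation operator} by
\[
 \cA_t\zeta=-\omega|_{S_\eps}.
\]
By Lemma \ref{lem:trans} and \eqref{appb},
\begin{equation}\label{Abd}
 |\cA_t\zeta|_j\le C_1|\zeta|_j\quad(j=0,2),\qquad |(\cA_t-\cA_{t'})\zeta|_2\le C|t-t'|\,|\zeta|_2 .
\end{equation}

\begin{lemma}[Damping of short waves]\label{lem:damp}
For all $s\ge1$ and $\psi\in X$,
\[
 |e^{-s\cA_t}\psi|_2\le\frac Cs|\psi|_2+Cs|\psi|_0 .
\]
\end{lemma}

\begin{proof}
We drop the index $t$ and complexify. We first show that
\begin{equation}\label{gain}
 |\zeta|_2\le C_2(|\cA\zeta|_2+|\zeta|_0)\qquad\text{for all }\zeta\in X .
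\end{equation}
Let $(\omega,q)$ be as in the definition of $\cA\zeta$. By \eqref{tr0}, $\norm{\nabla\omega}+\norm{q}\le C|\zeta|_0$. In the pores, $(\omega,q)$ solves a homogeneous Stokes system with boundary values $-\cA\zeta$. Therefore
\[
 \norm[2,\eps]{\nabla\omega}+\norm[2,\eps]{q}\le C(|\cA\zeta|_2+|\zeta|_0).
\]
Now read the equation as a traction problem for $\zeta$ in $S_\eps$ with the form $e$. Its data are the viscous stress in the solid and the traction of the fluid, and we have just bounded both. By \eqref{gard} the elliptic estimate applies, and it gives \eqref{gain}.

Next let $\operatorname{Re}\lambda>0$ and $\kappa=1/\lambda$. The equation $(\lambda+\cA)\zeta=\psi$ is equivalent to $\zeta=\kappa(\psi+\omega|_{S_\eps})$, where $\omega$ solves \eqref{trans} with $g=0$ and right-hand side $-\kappa e(\psi,\phi)$. By Lemma \ref{lem:trans}, $\lambda+\cA$ is invertible on $X$. Since $e(\cA\zeta,\bar\zeta)=d(\omega,\bar\omega)\ge0$, we have
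\[
 |\zeta|_0\le C(\operatorname{Re}\lambda)^{-1}|\psi|_0 .
\]
If $|\lambda|\ge1/(2C_2)$, then $\kappa$ is bounded and \eqref{tr2} gives $|\zeta|_2\le C|\psi|_2$. If $|\lambda|\le1/(2C_2)$, we insert $\cA\zeta=\psi-\lambda\zeta$ into \eqref{gain} and absorb. In both cases
\[
 |\zeta|_2\le C|\psi|_2+C(\operatorname{Re}\lambda)^{-1}|\psi|_0 .
\]

Let $\mathcal C$ be the boundary of $\{|\lambda|<C_1+2,\ \operatorname{Re}\lambda<1/s\}$. It encloses the spectrum of $-\cA$ on $X$. On its straight part we apply the last two estimates twice, and on its circular part we use the Neumann series. This gives
\[
 |(\lambda+\cA)^{-2}\psi|_2\le C|\psi|_2+Cs^2|\psi|_0\qquad\text{on }\mathcal C .
\]
Since $|e^{\lambda s}|\le e$ on $\mathcal C$, the lemma follows from the formula
\[
 e^{-s\cA}=\frac1{2\pi is}\oint_{\mathcal C}e^{\lambda s}(\lambda+\cA)^{-2}\,d\lambda .\qedhere
\]
\end{proof}

\subsection{Convergence for the full problem}

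\begin{proposition}[Nonlinear stability]\label{prop:stab}
There is $\delta_0>0$ such that, if $|\eta_{\rm in}-\eta^\ap(0)|_2\le\delta_0\eps^{3/2}$, then \eqref{strong} has a unique solution on $[0,T]$ with $\eta(0)=\eta_{\rm in}$. With $\zeta=\eta-\eta^\ap$ on $S_\eps$ and the extension $\eta=\eta^\ap+\cE\zeta$, we have for all $t$
\[
 |\zeta|_2+\eps^2\norm[2,\eps]{\nabla(u-u^\ap)}+\norm[2,\eps]{p-p^\ap}\le C\big(|\zeta(0)|_2+\eps^{k-1}\big).
\]
\end{proposition}

\begin{proof}
We fix the free translation by requiring $\zeta(t)\in X$. We work in the ball
\begin{equation}\label{ball}
 |\zeta|_2\le\delta\eps^{3/2},
\end{equation}
where $\delta$ is small and independent of $\eps$. There $\norm[L^\infty]{\nabla\cE\zeta}\le C\delta$ by \eqref{sob}, so $\eta=\eta^\ap+\cE\zeta$ is a uniformly bi-Lipschitz diffeomorphism. We write $F=\nabla\eta$ and $A=\cof F$, and $[\Phi]=\Phi(F)-\Phi(F^\ap)$ for any function $\Phi$ of the deformation gradient.

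\emph{Step 1: Reduction to an ordinary differential equation.}
Put $\omega=\eps^2(u-u^\ap)$ and $q=p-p^\ap$, and subtract \eqref{appeq} from \eqref{weak}. We use the identity $\one_S[DW]-\one_P\bar p[\cof]=\one_S[DW_{\bar p}]-\bar p[\cof]$ and integrate its last term by parts. This shows that the first two equations of \eqref{weak} are equivalent to \eqref{trans} with $\kappa=0$, with the additional term $-e_t(\zeta,\phi)$ on the right-hand side, and with
\begin{align*}
 h&=-\one_S\big([DW_{\bar p}]-\A\nabla\zeta\big)-[\V](\nabla\omega+\eps^2\nabla u^\ap)+\one_P(q+\eps\pi^\ap)[\cof]-h^\ap,\\
 g&=-[\cof]:(\nabla\omega+\eps^2\nabla u^\ap)-\eps^2g^\ap,\\
 \ell&=C_0\one_S\zeta-[\cof]\nabla\bar p-\ell^\ap .
\end{align*}
Note that $\eps^2\nabla u^\ap=O_*(\eps)$. By \eqref{sob} and \eqref{ball},
\begin{align*}
 \norm[2,\eps]{h}+\norm[2,\eps]{g}&\le C(\delta+\eps)|\zeta|_2+C\delta\big(\norm[2,\eps]{\nabla\omega}+\norm[2,\eps]{q}\big)+C\eps^k,\\
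 \norm[1,\eps]{\ell}&\le C|\zeta|_1+C\eps^k .
\end{align*}
For given $(t,\zeta)$ the system is affine in $(\omega,q)$. For small $\delta$, Lemma \ref{lem:trans} and a Neumann series give a solution, unique in $\cH\times L^2$, and
\begin{equation}\label{velo}
 \norm[2,\eps]{\nabla\omega}+\norm[2,\eps]{q}\le C(|\zeta|_2+\eps^k).
\end{equation}
In these norms it is a Lipschitz function of $(t,\zeta)$. The last equation of \eqref{weak} becomes
\begin{equation}\label{ode}
\begin{gathered}
 \eps^2\partial_t\zeta=\omega|_{S_\eps}=-\cA_t\zeta+\mathcal R,\\
 |\mathcal R|_2\le C(\delta+\eps)|\zeta|_2+C|\zeta|_1+C\eps^k .
\end{gathered}
\end{equation}
By the Picard-Lindel\"of theorem, \eqref{ode} has a unique solution in $X$ until $\zeta$ reaches the boundary of \eqref{ball}. Every solution in the sense of Definition \ref{def:sol} solves \eqref{ode} while it lies in this ball, because \eqref{weak} does not depend on the choice of the extension. It remains to estimate $\zeta$ on an interval $[0,t_1]$ on which \eqref{ball} holds.

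\emph{Step 2: The high norm.}
Let $t\le t_1$ and $\Theta=\sup_{[0,t]}|\zeta|_0+\eps^k$. Fix $s_0\ge1$ such that $C/s_0\le1/4$ in Lemma \ref{lem:damp}. On a subinterval of $[0,t]$ which starts at $t'$ and has length at most $s_0\eps^2$, rescale time by $\eps^2$ and call the new variable $s\in[0,s_0]$. By \eqref{ode}, \eqref{Abd} and interpolation,
\[
 \partial_s\zeta=-\cA_{t'}\zeta+\mathcal R',\qquad|\mathcal R'|_2\le\vartheta|\zeta|_2+C_\vartheta\Theta .
\]
Here $\vartheta\in(0,1)$ is as small as we wish, provided $\delta$ and $\eps$ are small. By Gronwall's lemma, $|\zeta|_2\le C(s_0)(|\zeta(t')|_2+C_\vartheta\Theta)$ on this subinterval. Duhamel's formula and Lemma \ref{lem:damp} then give
\[
 |\zeta(t'+s_0\eps^2)|_2\le\big(\tfrac14+C(s_0)\vartheta\big)|\zeta(t')|_2+C(s_0,\vartheta)\Theta .
\]
Choose $\vartheta$ so that the first factor is at most $1/2$, and iterate. We obtain
\begin{equation}\label{high}
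 |\zeta(t)|_2\le C\Big(|\zeta(0)|_2+\sup_{[0,t]}|\zeta|_0+\eps^k\Big).
\end{equation}

\emph{Step 3: The low norm.}
Consider the relative energy
\[
 E=\int_{S_\eps}\big([W]-DW(F^\ap):\nabla\zeta\big)-\int_{P_\eps}\bar p\,\big([\det]-A^\ap:\nabla\cE\zeta\big).
\]
It equals $\frac12b_t(\cE\zeta,\cE\zeta)+O(\delta)|\zeta|_0^2$. By \eqref{coer}, for small $\delta$,
\begin{equation}\label{equiv}
 c|\zeta|_0^2\le E\le C|\zeta|_0^2 .
\end{equation}
In $\dot E$, the bounded functions $\partial_tF^\ap$ and $\partial_t\bar p$ multiply Taylor remainders of second order. Hence
\begin{equation}\label{Edot}
 \dot E=\int_Q\big(\one_S[DW]-\one_P\bar p[\cof]\big):\nabla\cE\partial_t\zeta+O(|\zeta|_0^2).
\end{equation}

Let $\tilde u=u-u^\ap$, and abbreviate $D=\eps\norm{\nabla\tilde u}$ and $Z=|\zeta|_2+\eps^{k-1}$. We decompose
\begin{equation}\label{split}
 \Sigma-\Sigma^\ap=\big(\one_S[DW]-\one_P\bar p[\cof]\big)+\eps^2\V(F)\nabla\tilde u-\one_P\,qA+\eps\theta,
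\end{equation}
where $\theta=\eps[\V]\nabla u^\ap-\one_P\pi^\ap[\cof]$ satisfies $\norm{\theta}\le CZ$. We test the difference of \eqref{weak} and \eqref{appeq} with
\[
 \phi=\tilde u+\psi,\qquad\psi=A^{-T}[\cof]^Tw^\ap .
\]
The matrix $A^{-T}[\cof]^T$ is a smooth function of $(F^\ap,\nabla\cE\zeta)$ which vanishes with its second argument. Thus $\eps\norm{\nabla\psi}\le CZ$ and $\eps\norm{\nabla\phi}\le C(D+Z)$. Moreover $\psi=0$ on $S_\eps$, so that $\phi=\partial_t\zeta$ there and $\phi\in\cH$.

The purpose of $\psi$ is the following cancellation. By the Piola identity, $A:\nabla\psi=[\cof]:\nabla w^\ap$. In the pores we also have $A:\nabla\tilde u=-g^\ap-[\cof]:\nabla u^\ap$. Therefore
\begin{equation}\label{cancel}
 A:\nabla\phi=-g^\ap-[\cof]:\partial_tF^\ap\qquad\text{in }P_\eps,
\end{equation}
and the large gradient $\nabla w^\ap$ has disappeared.

We now go through the four terms of \eqref{split}. The function $\phi'=\phi-\cE\partial_t\zeta$ vanishes on $S_\eps$, so $\norm{\phi'}\le C(D+Z)$ by \eqref{poinc}. By \eqref{Edot} and the Piola identity, the first term contributes
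\[
 \dot E+O(Z^2)+\int_{P_\eps}([\cof]\nabla\bar p)\cdot\phi'=\dot E+O\big(Z(D+Z)\big).
\]
The second contributes at least $cD^2-CDZ$, by \eqref{korn} with $\eta$ in place of $\eta^\ap$. The third is $O(Z^2)$, by \eqref{cancel} and \eqref{velo}. The fourth is $O(Z(D+Z))$, and so is the residual from \eqref{appeq}, which is bounded by $C\eps^k\norm{\nabla\phi}$. Altogether
\[
 \dot E+cD^2\le CZ(D+Z),\qquad\text{and hence}\qquad\dot E\le C\big(|\zeta|_2^2+\eps^{2k-2}\big).
\]

\emph{Step 4: Conclusion.}
Combining the last inequality with \eqref{equiv} and \eqref{high} gives
\[
 |\zeta(t)|_2^2\le C\big(|\zeta(0)|_2^2+\eps^{2k-2}\big)+C\int_0^t|\zeta|_2^2\qquad\text{on }[0,t_1].
\]
By Gronwall's lemma, $|\zeta|_2\le C(|\zeta(0)|_2+\eps^{k-1})$, with $C$ independent of $t_1\le T$. Since $k\ge3$, this is at most $\frac12\delta\eps^{3/2}$ if $\delta_0$ and $\eps$ are small. So the solution never reaches the boundary of \eqref{ball}, and it exists on $[0,T]$. The remaining bounds follow from \eqref{velo}.
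\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $k=5$ and $\eta_\eps^0=\eta^\ap(0)$. Proposition \ref{prop:stab} gives existence and uniqueness. Together with \eqref{sob} it also gives
\[
 \norm[L^\infty]{\nabla\eta-F^\ap}+\eps^2\norm[L^\infty]{\nabla\tilde u}+\norm[L^\infty]{p-p^\ap}\le C\eps^{5/2}.
\]
The function $u-\partial_t\eta-w^\ap=\tilde u-\cE(\tilde u|_{S_\eps})$ vanishes on $S_\eps$, so it is $O(\eps^{3/2})$ by \eqref{poinc}. Now \eqref{mainest} follows from \eqref{appb}. The statement on samples at rest is part of Proposition \ref{prop:app}.
\end{proof}

\section{Proof of Theorems \ref{thm:ex} and \ref{thm:inst}}\label{sec:compl}

\subsection{Existence of stable solutions}

The space $\mathbb E_3$ is an algebra on which smooth functions act smoothly by composition. Hence the left-hand sides of \eqref{biot}, together with $\bar p(0)$, depend smoothly on
\[
 (\bar\eta-Mx,\ \bar p,\ M)\in\mathbb E_4\times\mathbb E_3\times H^1(0,T),
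\]
with values in the data space of Lemma \ref{lem:lin} for $s=3$. By that lemma the implicit function theorem applies at every stable pair. So all data close to those of the pair are attained by a locally unique solution, which again satisfies (S1) and (S2).

This solution is smooth if the data are. Indeed, translates of the data in $x$ depend smoothly on the translation. By local uniqueness so do the translates of the solution, and therefore all $x$-derivatives of $(\bar\eta-Mx,\bar p)$ lie in $\mathbb E_4\times\mathbb E_3$. Differentiating the first equation in time and inverting $\mathcal M$, as in Lemma \ref{lem:lin}, expresses $\partial_t\bar p$ and $\partial_t\nabla\bar\eta$ through $x$-derivatives. Smoothness in time follows by induction.

For (a), extend the initial state to a stable pair which is constant on $[0,1]$. It solves \eqref{biot} with the loads $f(0)$, $M(0)$ and with some source $h_2$ in the second equation. Let $\theta\in C_c^\infty(\R)$ be equal to one on $[0,1]$. Replace the three data by
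\[
 f(0)+\theta(t/T)(f-f(0)),\quad M(0)+\theta(t/T)(M-M(0)),\quad(1-\theta(t/T))h_2 .
\]
This changes them by $O(T^{1/2})$ in the relevant norms. For small $T$ we obtain a stable pair which solves \eqref{biot} on $[0,T]$. Its initial pressure is the given one, and so is its initial deformation, by local uniqueness for the first equation.

For (b), the function $\chi=0$ solves \eqref{cell} at $(I,p_*)$. By Lemma \ref{lem:ext} and Korn's inequality in $\R^3$,
\[
 \int_S|\nabla\phi|^2\le2\int_{\R^3}|\sym\nabla\cE\phi|^2\le C\int_S|\sym\nabla\phi|^2\qquad\text{for }\phi\in C_c^\infty(\R^3;\R^3).
\]
Thus $\gamma(I,p_*)>0$, and the linearization of \eqref{cell} is coercive by \eqref{rk1}. The implicit function theorem in $H^3(Y_S)$, elliptic regularity and Lemma \ref{lem:ext} give a branch near $(I,p_*)$. The pair $(\mathrm{id},p_*)$ satisfies (S2) by Lemma \ref{lem:eff}(ii) and Plancherel's theorem. We apply the first paragraph to this pair, with $\bar p(0)=p_*$. By the last statement of Lemma \ref{lem:lin}, the Picard iterates in the implicit function theorem stay at rest as long as $(f,M)=(0,I)$. Hence so does the solution. This proves Theorem \ref{thm:ex}. \qed

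\subsection{Instability}

Define $d=d_{t_0}$ and $b=b_{t_0}$ as before, but with $F^\ap=\nabla\eta(t_0)$. Formulas \eqref{korn} and \eqref{bform}, and estimate \eqref{tr0} for $\kappa=0$, remain valid, since they use only the bi-Lipschitz bound. Let $\cH_0$ be the space of all $\phi\in\cH$ with $A^\ap:\nabla\phi=0$ in $P_\eps$, equipped with the scalar product $d$. For $\zeta\in H^1(S_\eps)$ define $\mathcal L\zeta\in\cH_0$ by
\[
 d(\mathcal L\zeta,\phi)=-b(\cE\zeta,\cE(\phi|_{S_\eps}))\qquad\text{for all }\phi\in\cH_0 .
\]
The operator $\mathcal T\phi=\mathcal L(\phi|_{S_\eps})$ is self-adjoint on $\cH_0$ and uniformly bounded.

\emph{Step 1: A growing direction.}
Let $G$ be the cell equilibrium at $(t_0,x_0)$. Since $\gamma<0$, there is $\phi\in C_c^\infty(\R^3;\R^3)$ with negative second variation. Subtracting a distant $\Z^3$-translate of $\phi$, we may assume that $\int_P\cof G:\nabla\phi=0$. As $P$ is connected, we can solve the divergence equation with zero boundary values in a bounded Lipschitz subdomain of the deformed pore space. This modifies $\phi$ in $P$, within $H^1$, so that $\cof G:\nabla\phi=0$ there.

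Let $\phi_\eps=\phi((x-x_\eps)/\eps)$, where $x_\eps\in\eps\Z^3$ is closest to $x_0$. On its support, $F^\ap=G(x/\eps)+O(\eps)$. So there is $\phi_*\in\cH_0$ with $\norm{\nabla(\phi_*-\phi_\eps)}\le C\eps\norm{\nabla\phi_\eps}$. By \eqref{bform},
\[
 d(\mathcal T\phi_*,\phi_*)\ge2\alpha\,d(\phi_*,\phi_*)
\]
for some $\alpha>0$ independent of $\eps$. Let $\Pi$ be the spectral projection of $\mathcal T$ onto $[\alpha,\infty)$. Then $\norm[d]{\Pi\mathcal T\phi_*}\ge\alpha\norm[d]{\Pi\phi_*}\ge c\norm[d]{\phi_*}$. Consequently $\zeta_0=\eps^{k+4}\phi_\eps|_{S_\eps}$ satisfies
\begin{equation}\label{init}
 \norm[C^3]{\zeta_0}\le\eps^k,\qquad\norm[d]{\Pi\mathcal L\zeta_0}\ge c|\zeta_0|_0\ge\eps^{k+5}.
\end{equation}

\emph{Step 2: Growth.}
Suppose that a solution $\eta'$ as in the theorem exists. Put $\sigma=|\log\eps|^{-2}$ and $\zeta=\eta'-\eta$, normalized to have mean zero, and extend $\eta'$ by $\eta+\cE\zeta$. Let $\omega=\eps^2(u'-u)$ and $q=p'-p$. Subtracting the two copies of \eqref{weak} and using \eqref{mainest}, we obtain
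\[
 d(\omega,\phi)-\int_{P_\eps}qA^\ap:\nabla\phi=-b(\cE\zeta,\phi)+\int_Qh:\nabla\phi,\qquad A^\ap:\nabla\omega=g,
\]
with $|h|+|g|\le C\sigma(|\nabla\cE\zeta|+|\nabla\omega|+|q|)$. By \eqref{bform} and \eqref{poinc}, replacing $\phi$ by $\cE(\phi|_{S_\eps})$ in $b$ costs at most $C\eps|\zeta|_0\norm{\nabla\phi}$. Hence \eqref{tr0} gives
\[
 \norm{\nabla(\omega-\mathcal L\zeta)}\le C\sigma|\zeta|_0 .
\]
In the variable $s=(t-t_0)/\eps^2$ we have $\partial_s\zeta=\omega|_{S_\eps}$, and so $\partial_s\mathcal L\zeta=\mathcal T\mathcal L\zeta+O(\sigma|\zeta|_0)$. The norms $n_1=\norm[d]{\Pi\mathcal L\zeta}$ and $n_2=\norm[d]{(1-\Pi)\mathcal L\zeta}$ therefore satisfy
\begin{gather*}
 \partial_sn_1\ge\alpha n_1-C\sigma|\zeta|_0,\qquad \partial_sn_2\le\alpha n_2+C\sigma|\zeta|_0,\\
 \partial_s|\zeta|_0\le C(n_1+n_2+\sigma|\zeta|_0).
\end{gather*}
At $s=0$ we have $n_2+|\zeta|_0\le C_3n_1$, by \eqref{init}.

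Let $C_4>C_3$. As long as $|\zeta|_0\le C_4n_1$, and for small $\eps$, these inequalities imply
\[
 \partial_sn_1\ge\tfrac\alpha2n_1,\qquad\partial_s\log(1+n_2/n_1)\le CC_4\sigma .
\]
Since $\sigma s\le C_k/|\log\eps|\to0$, we get $n_2\le(2C_3+1)n_1$. Then $\partial_s|\zeta|_0\le Cn_1\le C\partial_sn_1$, and so $|\zeta|_0\le C_5n_1$ with $C_5\ge C_3$ independent of $C_4$. With $C_4=2C_5$, the condition $|\zeta|_0\le C_4n_1$ thus persists up to $s=C_k|\log\eps|$. At that time
\[
 \sigma\ge|\zeta|_0\ge c\,n_1\ge c\,\eps^{k+5-\alpha C_k/2}.
\]
For $C_k=2(k+5)/\alpha$ this is impossible when $\eps$ is small. This proves Theorem \ref{thm:inst}. \qed

\end{document}
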